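\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rt}{\operatorname{root}}
\newcommand{\Case}[1]{\smallskip\noindent{\bf Case #1:}}

\title{Syntactic Complexity of Binary Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $n\ge 7$, the largest size of the syntactic semigroup of a regular language over two letters with $n$ left quotients.
This proves the conjecture of Holzer and K\"onig on the largest two-generated transformation monoid, previously known for prime $n$.
For $n\ge 200$ the maximal semigroup is unique, and we identify it. It misses a fraction $(0.8581\ldots+o(1))(0.7929\ldots)^n$ of all transformations.
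We also prove the conjecture of Krawetz, Lawrence and Shallit on the state complexity of the root of a binary language.
Finally, we show that nondeterministic automata behave differently. Two letters yield $2^{2n^2/3-O(n)}$ of the $2^{n^2}$ relations on $n$ states, but to obtain $2^{(1-o(1))n^2}$ relations one needs $2^{(1-o(1))n^2}$ letters.

\medskip
\noindent{\bf Keywords:} binary alphabet, Boolean matrix, regular language, syntactic complexity, transition semigroup, upper bound
\end{abstract}

\section{Introduction}

A regular language has two canonical finite descriptions: its minimal deterministic finite automaton (DFA) and its syntactic semigroup.
The number $n$ of states of the first is the \emph{quotient complexity}, or \emph{state complexity}, of the language. The number of elements of the second is its \emph{syntactic complexity}.
The semigroup is generated by the transformations that the letters induce on the states, so it has at most $n^n$ elements.

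Tight bounds on syntactic complexity usually require enough letters.
Brzozowski and Szyku{\l}a~\cite{BrSz18} proved that the maximum for suffix-free languages is $(n-1)^{n-2}+n-2$ when $n\ge6$, and that for $n\ge7$ it takes five letters to attain it.
For the class of all regular languages, the maximum $n^n$ takes three letters when $n\ge3$.
Since one letter generates only a cyclic semigroup, the main remaining case is that of \emph{binary} languages, those over two letters.
We denote by $\sigma_2(n)$ the largest syntactic complexity of a binary language with $n$ quotients.

Holzer and K\"onig~\cite{HoKo02,HoKo04}, and independently Krawetz, Lawrence and Shallit~\cite{KLS05} (see also~\cite{Kra03}), showed that $\sigma_2(n)/n^n$ tends to $1$.
The witnesses of Holzer and K\"onig are monoids $U_{k,\ell}$, where $k$ and $\ell$ are coprime and $k+\ell=n$.
They dealt with $n\le 6$ separately, proved that some $U_{k,\ell}$ is a largest two-generated transformation monoid when $n\ge7$ is prime, and conjectured that this holds for all $n\ge7$; see~\cite{HoKo04} and~\cite[Conjecture~3.9]{KLS05}.
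Krawetz, Lawrence and Shallit found the state complexity of the root of a binary language for prime $n\ge7$, and conjectured that their formula also holds for all $n\ge7$.
The same monoids arise in the reversal of automata with output~\cite{Dav17}.

We prove both conjectures (Theorems~\ref{thm:main} and~\ref{thm:root}), without computer search.
We also find the optimal pair $(k,\ell)$ for $n\ge200$ and the exact asymptotics of $n^n-\sigma_2(n)$ (Theorem~\ref{thm:unique}).
The witnesses and the reduction to graph colouring are due to Holzer and K\"onig. The new part is the comparison of all the graphs that the reduction produces.

For a nondeterministic automaton (NFA), transformations are replaced by Boolean matrices, and $n^n$ by $2^{n^2}$.
The monoid of all these matrices needs a rapidly growing number of generators~\cite{HMSW20,Kon11}, but this does not say how much of it a few letters can generate.
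For two generators, the best earlier lower bound known to us is $2^{n^2/4-O(n)}$, due to Kim and Roush~\cite{KiRo78}.
We raise the constant $1/4$ to $2/3$, and prove that it stays bounded away from $1$ for all fixed alphabets, and even for very large ones (Theorems~\ref{thm:nfalower} and~\ref{thm:nfaupper}).

\section{Preliminaries}

\subsection{Automata and transformations}

Our DFAs are complete, with state set $Q=\{0,\dots,n-1\}$ and initial state $0$.
The monoid of all transformations of $Q$ is $\cT_Q$. We write $qt$ for the image of $q$ under $t$, and compose from left to right.
The \emph{transition semigroup} of a DFA is generated by the transformations of its letters. For a minimal DFA it is isomorphic to the syntactic semigroup of the language.
Two subsets of $\cT_Q$ are \emph{conjugate} if they differ only by a renaming of the states.

A transformation $t$ \emph{merges} a pair $\{p,q\}$ of distinct states if $pt=qt$.
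It \emph{misses} a state $q$ if $q\notin Qt$, and it \emph{covers} a set $Z$ if $Z\subseteq Qt$.
It is a \emph{colouring} of a graph $G$ on $Q$ if it merges no edge of $G$.
For $a+b\le n$, the graph $K_{a,b}$ consists of a complete bipartite graph with sides of sizes $a$ and $b$, together with $n-a-b$ isolated vertices.
We assume throughout that $n\ge7$.

\subsection{Two-generated semigroups}

A pair $(k,\ell)$ is \emph{admissible} if $2\le k<\ell$, $k+\ell=n$ and $\gcd(k,\ell)=1$.
The \emph{central pair} is the admissible pair with the least difference $\Delta=\ell-k$.
Thus $\Delta=1$ for odd $n$, $\Delta=2$ for $n\equiv0\pmod4$, and $\Delta=4$ for $n\equiv2\pmod4$. In each case $\Delta\le 0.4\,n$.

\begin{definition}[Binary Witness~\cite{HoKo04}]
Let $(k,\ell)$ be admissible, and let $\alpha$ be the permutation $(0,\dots,k-1)(k,\dots,n-1)$.
The set $U_{k,\ell}$ consists of the powers of $\alpha$ and of all transformations that both merge a state of the short cycle with a state of the long cycle and miss a state of the long cycle.
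\end{definition}

\begin{proposition}[Holzer and K\"onig~\cite{HoKo04}]\label{prop:HK}
The set $U_{k,\ell}$ is a monoid generated by $\alpha$ and one further transformation. With $S(\cdot,\cdot)$ denoting the Stirling numbers of the second kind,
\begin{equation}\label{eq:size}
|U_{k,\ell}|=k\ell+\sum_{r=1}^{n} r!\left(\binom nr-\binom{k}{r-\ell}\right)\Bigl(S(n,r)-\sum_{i=1}^{r}S(k,i)S(\ell,r-i)\Bigr).
\end{equation}
\end{proposition}

\begin{remark}\label{rem:minimal}
Since $k\ge2$ and $\ell\ge3$, every transformation that is constant on some $n-1$ states belongs to $U_{k,\ell}$.
Hence the DFA given by the two generators, with $0$ as its only final state, is minimal.
The identity is a positive power of $\alpha$, so the transition semigroup is all of $U_{k,\ell}$, and $\sigma_2(n)\ge|U_{k,\ell}|$.
\end{remark}

\subsection{Colourings and images}

For a uniformly random $t\in\cT_Q$, let $\kappa(G)$ be the probability that $t$ is a colouring of $G$, and let $\iota(c)$ be the probability that $t$ covers a given set of $c$ states.
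Let $w(G,c)$ be the number of transformations that do neither.
These quantities do not depend on the choice of the set or on the labelling of $G$.
For $G=K_{a,b}$ we write $\kappa(a,b)$ and $w(a,b,c)$. Then $|U_{k,\ell}|=k\ell+w(k,\ell,\ell)$, and
\begin{equation}\label{eq:union}
1-\kappa(G)-\iota(c)\le w(G,c)/n^n\le 1-\kappa(G).
\end{equation}

\begin{lemma}\label{lem:mono}
Suppose that $G$ has an edge and $c\ge1$. Adding an edge to $G$, or increasing $c$, increases $w(G,c)$ by at least $2^n$.
\end{lemma}
\begin{proof}
Every transformation counted before is still counted.
For each pair and each state, exactly $(n-1)!$ transformations merge only that pair and miss only that state.
Either operation adds at least one such family, and $(n-1)!\ge2^n$.
\qed
\end{proof}

We put
\[
\gamma=1-1/e,\qquad \lambda=-\ln(1-1/n),\qquad f_a(x)=\sum_{i=0}^{a-1}(1-1/x)^i=x\bigl(1-(1-1/x)^a\bigr).
\]
The function $f_a$ is non-decreasing for $x\ge1$. For an integer $N$, $f_a(N)$ is the expected number of distinct values among $a$ independent uniform choices from $N$ values.
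Since $\lambda=\int_{n-1}^n dx/x$, we have
\begin{equation}\label{eq:lambda}
\frac1n\le\lambda\le\frac12\Bigl(\frac1n+\frac1{n-1}\Bigr)\le\frac1{n-1}.
\end{equation}

\begin{lemma}\label{lem:step}
If $a\ge1$, $b\ge0$ and $a+b<n$, then
\[
e^{-\lambda a}\le\frac{\kappa(a,b+1)}{\kappa(a,b)}\le1-\frac{f_a(n-b)}n\le 1-\frac{\gamma(a+1/2)}n .
\]
Consequently $\kappa(a,b)\ge e^{-\lambda ab}$ for $a+b\le n$, and $\kappa(a,b)\ge e^{-n/4}$ for $a+b<n$.
\end{lemma}
\begin{proof}
Let $t$ be a uniformly random colouring of $K_{a,b}$, whose sides $A$ and $B$ have sizes $a$ and $b$. The ratio equals $1-\E|At|/n$.
Given the values of $t$ on $B$, its values on $A$ are independent and uniform on $N=n-|Bt|$ states, where $n-b\le N\le n$.
Thus $f_a(n-b)\le\E|At|\le f_a(n)$, which gives the first two inequalities.
For the third, note that $n-b\ge a+1/2$, and that $f_a(a+1/2)\ge\gamma(a+1/2)$ because $\ln\frac{a+1/2}{a-1/2}\ge\frac1a$.

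The bound $\kappa(a,b)\ge e^{-\lambda ab}$ follows by induction from $\kappa(a,0)=1$. If $a+b<n$, then $\lambda ab\le (n-1)/4$ by~\eqref{eq:lambda}.
\qed
\end{proof}

The next lemma shows that making the sides less equal increases the number of colourings.

\begin{lemma}\label{lem:balance}
If $1\le a\le b$ and $a+b\le n$, then
\[
\kappa(a-1,b+1)-\kappa(a,b)\ge\frac{\kappa(a-1,b)}{5n}.
\]
\end{lemma}
\begin{proof}
Put $j=a-1$ and $d=b-j\ge1$. In a uniformly random colouring of $K_{j,j}$, let $X$ and $Y$ be the fractions of $Q$ used as values on the two sides, and let $R=1-X-Y$.
Adding $d+1$ vertices to the second side gives
\[
\kappa(a-1,b+1)=\kappa(j,j)\,\E[(1-X)^{d+1}].
\]
Now add instead one vertex to the first side and $d$ vertices to the second. The first new vertex takes either a value already used on its side or an unused value, so
\begin{align*}
\kappa(a,b)&=\kappa(j,j)\,\E[X(1-X)^d+R(1-X-1/n)^d]\\
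&\le\kappa(j,j)\,\E[(1-Y)(1-X)^d-R(1-X)^d/n].
\end{align*}
Here we used $0\le1-X-1/n\le(1-X)(1-1/n)$.
Since $X$ and $Y$ have the same distribution, H\"older's inequality yields $\E[(1-Y)(1-X)^d]\le\E[(1-X)^{d+1}]$.
The difference in the statement is therefore at least
\[
\kappa(j,j)\,\E[R(1-X)^d]/n=\kappa(j,b)\,\E'[R]/n,
\]
where $\E'$ refers to the restriction to $K_{j,j}$ of a uniformly random colouring of $K_{j,b}$.
Conditioning on the opposite side, as in Lemma~\ref{lem:step}, shows that $\E'X$ and $\E'Y$ are at most $1-e^{-\lambda j}\le1-e^{-1/2}<2/5$. Hence $\E'R\ge1/5$.
\qed
\end{proof}

\begin{lemma}\label{lem:cover}
For the central pair $(k,\ell)$ we have $\iota(\ell)\le I$, where
\[
I=\sqrt{n/k}\;e^{-0.2868\,n-0.3798\,\Delta}.
\]
If $n\ge9$, then $I\le1.03\,e^{-0.2868\,n}$.
\end{lemma}
\begin{proof}
By inclusion and exclusion, $n^n\iota(\ell)$ is the $\ell$-th forward difference of $x^n$ at $x=k$. Writing each difference as the integral of a derivative, we get
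\[
n^n\iota(\ell)=\frac{n!}{k!}\,\E[(c+V)^k],
\]
where $c=k+\ell/2$ and $V$ is a sum of $\ell$ independent variables uniform on $[-\frac12,\frac12]$.
From $\sinh(x)/x\le e^{x^2/6}$ and $c^2\ge2k\ell$ we obtain
\[
\E[(c+V)^k]\le c^k\,\E[e^{kV/c}]\le c^ke^{\ell k^2/(24c^2)}\le c^ke^{k/48}.
\]
The sequence $m!\,e^m/m^{m+1/2}$ decreases, so $n!/k!\le\sqrt{n/k}\;n^nk^{-k}e^{-\ell}$.
Also $(c/k)^k=(\frac32)^k(1+\frac{\Delta}{3k})^k\le(\frac32)^ke^{\Delta/3}$. Altogether,
\[
\iota(\ell)\le\sqrt{n/k}\;\exp\bigl(-(\tfrac{47}{48}-\ln\tfrac32)k-\tfrac23\Delta\bigr).
\]
The first claim follows from $\frac{47}{48}-\ln\frac32>0.5736$ and $k=(n-\Delta)/2$.
For the second, use $n/k\le9/4$ if $\Delta=1$, and $n/k\le10/3$ if $\Delta\ge2$.
\qed
\end{proof}

\section{Upper bound for binary languages}

We show that every two-generated monoid either lies in a witness or is smaller than the best witness by a definite margin.
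The serious competitors have a permutation generator with two long cycles of coprime lengths that do not exhaust $Q$.
For composite $n$, such a pair of lengths need not extend to an admissible pair; an example is $(4,5)$ for $n=10$.
Lemma~\ref{lem:near} treats these competitors, and Lemma~\ref{lem:sparse} will dispose of the others.

In this section $(k,\ell)$ is the central pair, $u=\gamma(\ell+1/2)/n$, and
\[
W=\max\{w(a,b,b)\mid (a,b)\text{ is admissible}\}.
\]

\begin{lemma}\label{lem:sparse}
Let $\theta=\min\{0.31,\,e^{-\lambda n^2/8}\}$. Then $W\ge(1-\theta)n^n+2^n$. In particular, if $\kappa(G)\ge\theta$, then $w(G,c)\le W-2^n$ for every $c$.
\end{lemma}
\begin{proof}
For $n=7$ and $n=8$ we have $\theta=0.31$. For $n=7$, formula~\eqref{eq:size} gives
\[
w(2,5,5)=7+2604+59850+260400+252000+36000=610861>0.69\cdot7^7+2^7.
\]
For $n\ge8$ it suffices, by~\eqref{eq:union}, to show that $\kappa(k,\ell)+I+(2/n)^n\le\theta$.
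Lemma~\ref{lem:step} with $a=\ell$ gives $\kappa(k,\ell)\le(1-u)^k$.
For $n=8$ we have $(1-u)^k<0.181$ and $I<0.078$, which is enough.

Let $n\ge9$. Since $u\ge\gamma/2$, we have $1-u\le e^{-1.2u}$. Moreover, $4k(\ell+1/2)=n^2+n-\Delta^2-\Delta\ge0.9\,n^2$. Hence $\kappa(k,\ell)\le e^{-0.17n}$, and by Lemma~\ref{lem:cover},
\[
\kappa(k,\ell)+I+(2/n)^n\le1.37\,e^{-0.17n}\le\min\{0.31,\;0.93\,e^{-n/8}\}.
\]
Both inequalities need only be checked at $n=9$, by monotonicity.
Finally, \eqref{eq:lambda} gives $\lambda n^2/8\le n/8+9/128$, so $0.93\,e^{-n/8}\le e^{-\lambda n^2/8}$.
The last assertion of the lemma follows from~\eqref{eq:union}.
\qed
\end{proof}

\begin{lemma}\label{lem:near}
If $1\le a\le b$ and $a+b=n-1$, then $w(a,b,b)\le w(k,\ell,\ell)-2^n$.
\end{lemma}
\begin{proof}
The numbers $b-a$ and $\Delta$ have opposite parities, so there are three cases.

\Case{1} $b-a=\Delta\pm1$.\\
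Then $(a,b)$ is $(k-1,\ell)$ or $(k,\ell-1)$, and Lemma~\ref{lem:mono} applies.

\Case{2} $b-a\ge\Delta+3$.\\
Here $a\le k-2$, so $\kappa(a,b)\ge\kappa(k-2,\ell+1)\ge\kappa(k-1,\ell)$ by Lemma~\ref{lem:balance}.
Lemma~\ref{lem:step} gives $\kappa(k,\ell)\le(1-u)\kappa(k-1,\ell)$. Therefore
\[
\kappa(a,b)-\kappa(k,\ell)\ge u\,\kappa(k-2,\ell+1)\ge u\,e^{-\lambda(k-2)(\ell+1)}.
\]
We have $(k-2)(\ell+1)\le(n-1)^2/4-4$, and so by~\eqref{eq:lambda},
\[
\lambda(k-2)(\ell+1)\le\frac n4-\frac38-\frac{31}{8n}.
\]
With $x=\Delta/n\le0.4$ we also have
\[
u\sqrt{k/n}\ge\frac{\gamma}{2\sqrt2}(1+x)\sqrt{1-x}\ge\frac{\gamma}{2\sqrt2}>e^{-3/2}.
\]
Combining these estimates and using $\Delta\ge1$, we get
\[
\ln\frac{\kappa(a,b)-\kappa(k,\ell)}{I}\ge-\frac32+\frac38+0.3798+0.0368\,n+\frac{31}{8n}\ge-0.7452+2\sqrt{0.1426}>0.01 .
\]
By~\eqref{eq:union} and Lemma~\ref{lem:cover}, $w(k,\ell,\ell)-w(a,b,b)\ge0.01\,I\,n^n$.
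As $I\ge e^{-0.44n}$ and $n\ge7$, this is at least $0.01\cdot4.5^n\ge2^n$.

\Case{3} $\Delta=4$ and $b-a=1$.\\
Now $n=2m$ with $m\ge5$ odd, $(a,b)=(m-1,m)$, and $(k,\ell)=(m-2,m+2)$.
Let $v(i,j,c)$ be the probability that a random transformation merges an edge of $K_{i,j}$ and covers a given set of $c$ states. Then
\begin{equation}\label{eq:v}
w(i,j,c)/n^n=1-\kappa(i,j)-v(i,j,c).
\end{equation}

We first compare the terms $v$.
Suppose that $t$ merges an edge of $K_{m-2,m+2}$. If two random vertices are removed from the larger side, that edge survives with probability $m/(m+2)$. Averaging over $t$ gives
\[
v(m-2,m+2,m+2)\le\tfrac{m+2}{m}\,v(m-2,m,m+2).
\]
Next, suppose that $t$ merges an edge and covers a set $Z$ of size $m$. Then $t$ misses one of the other $m$ states. If two random states are added to $Z$, then $t$ covers the enlarged set with probability at most $(m-2)/m$. Hence
\[
v(m-2,m,m+2)\le\tfrac{m-2}{m}\,v(m-2,m,m)\le\tfrac{m-2}{m}\,v(m-1,m,m).
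\]
Since $(m+2)(m-2)<m^2$, we conclude that $v(k,\ell,\ell)\le v(a,b,b)$.

We compare the terms $\kappa$ with $\kappa_0=\kappa(m-2,m)$. By Lemma~\ref{lem:step},
\[
\frac{\kappa(a,b)}{\kappa_0}\ge\Bigl(1-\frac1{2m}\Bigr)^m\ge0.9^5>0.59,
\qquad
\frac{\kappa(k,\ell)}{\kappa_0}\le\Bigl(1-\frac{f_{m-2}(m)}{2m}\Bigr)\Bigl(1-\frac{f_{m-2}(m-1)}{2m}\Bigr).
\]
For $m=5$ the last product is $0.756\cdot0.76875<0.582$. For $m\ge7$ it is at most $(1-11\gamma/28)^2<0.582$.
Thus~\eqref{eq:v} gives
\[
w(k,\ell,\ell)-w(a,b,b)\ge0.008\,\kappa_0\,n^n\ge0.008\,(ne^{-1/4})^n\ge2^n,
\]
because $n\ge10$.
\qed
\end{proof}

\begin{theorem}[Binary Languages]\label{thm:main}
Let $n\ge7$, and let $M$ be a submonoid of $\cT_Q$ generated by two transformations. Then either $M$ is contained in a conjugate of $U_{a,b}$ for an admissible pair $(a,b)$, or $|M|\le W-2^{n-1}$.
Consequently,
\[
\sigma_2(n)=\max\{\,|U_{a,b}|\mid 2\le a<b,\ a+b=n,\ \gcd(a,b)=1\,\},
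\]
and every largest two-generated submonoid of $\cT_Q$ is conjugate to one of these $U_{a,b}$.
\end{theorem}
\begin{proof}
The consequences follow from the first assertion and Remark~\ref{rem:minimal}. Let $\alpha$ and $\beta$ generate $M$.

\Case{1} Both generators are permutations, or neither is.\\
If both are, then $|M|\le n!$. If neither is, choose for each generator a pair that it merges. Every non-empty product merges one of these two pairs, so $|M|\le1+2n^{n-1}$.
Either way $|M|\le n^n/2\le W-2^n$, by Lemma~\ref{lem:sparse}.

\smallskip
In the remaining cases we may assume that $\alpha$ is a permutation and $\beta$ is not. Choose a pair $\{p,q\}$ merged by $\beta$ and a state $z$ missed by $\beta$.
Let $G$ be the graph with edges $\{p\alpha^i,q\alpha^i\}$ for $i\in\mathbb Z$. Let $Z$ be the cycle of $\alpha$ containing $z$, where fixed points count as cycles, and put $c=|Z|$.
A product involving $\beta$ begins with some $\alpha^i\beta$ and ends with some $\beta\alpha^j$. So it merges an edge of $G$ and misses the state $z\alpha^j\in Z$.
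The order of $\alpha$ is at most the product of its cycle lengths, hence at most $2^{n-1}$. Thus
\[
|M|\le2^{n-1}+w(G,c),
\]
and the second alternative holds whenever $w(G,c)\le W-2^n$.

\Case{2} $p$ and $q$ lie in the same cycle of $\alpha$.\\
Each component of $G$ is a vertex, an edge or a cycle.
Define $\phi$ by $\phi^3=(1-1/n)(1-2/n)$; then $\phi\le1-1/n$.
Assigning values around a cycle of length $r\ge3$, we see that none of its edges is merged with probability at least $(1-1/n)^{r-2}(1-2/n)\ge\phi^r$.
The bound $\phi^r$ also holds for components with $r\le2$ vertices.
Since $\phi^n$ increases with $n$, we get $\kappa(G)\ge\phi^n\ge(30/49)^{7/3}>0.31$, and Lemma~\ref{lem:sparse} applies.

\smallskip
From now on $p$ and $q$ lie in different cycles, of lengths $a\le b$. Let $d=\gcd(a,b)$.
By the Chinese remainder theorem, the edges of $G$ form $d$ disjoint complete bipartite graphs with sides of sizes $a/d$ and $b/d$.

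\Case{3} $d\ge2$ or $a=1$.\\
By Lemma~\ref{lem:step}, $\kappa(G)=\kappa(a/d,b/d)^d\ge e^{-\lambda ab/d}$.
This is at least $e^{-\lambda n^2/8}$ if $d\ge2$, and at least $1/e$ if $a=1$. Again Lemma~\ref{lem:sparse} applies.

\Case{4} $d=1$, $a\ge2$ and $a+b<n$.\\
Put $b'=n-1-a\ge b$. Either $c\in\{a,b\}$ or $c\le n-a-b$, so $c\le b'$.
By Lemmas~\ref{lem:mono} and~\ref{lem:near}, $w(G,c)\le w(a,b',b')\le W-2^n$.

\Case{5} $d=1$, $a\ge2$ and $a+b=n$.\\
The pair $(a,b)$ is admissible, and $Z$ is one of the two cycles.
If $c=b$, then $M$ is contained in a conjugate of $U_{a,b}$.
If $c=a$, then $w(G,c)\le w(a,b,b)-2^n\le W-2^n$ by Lemma~\ref{lem:mono}.
\qed
\end{proof}

\section{Uniqueness and size of the maximal witness}

Theorem~\ref{thm:main} and formula~\eqref{eq:size} give $\sigma_2(n)$ as the largest of fewer than $n/2$ explicit numbers.
The central pair is not always the best: $|U_{2,5}|=610871$, whereas $|U_{3,4}|=607285$.
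This happens only for small $n$.

\begin{theorem}\label{thm:unique}
For $n\ge200$, the monoid $U_{k,\ell}$ of the central pair is the only largest two-generated submonoid of $\cT_Q$, up to conjugacy. As $n\to\infty$,
\[
1-\frac{\sigma_2(n)}{n^n}\sim\frac{e^{(\xi-1)n}}{\sqrt{\xi(1+\xi)}},
\]
where $\xi=0.7680\ldots$ is the positive root of $2(1-\xi)e^\xi=1$.
\end{theorem}
\begin{proof}
Any other admissible pair $(a,b)$ has $a<k$ and $ab<k\ell$. By Lemmas~\ref{lem:balance}, \ref{lem:step} and~\ref{lem:cover},
\[
\kappa(a,b)-\kappa(k,\ell)\ge\frac{\kappa(k-1,\ell)}{5n}\ge\frac{e^{-n/4}}{5n}>1.03\,e^{-0.2868\,n}\ge\iota(\ell),
\]
since $e^{0.0368n}>5.15\,n$ for $n\ge200$. Now~\eqref{eq:union} gives $|U_{a,b}|<|U_{k,\ell}|$, and uniqueness follows from Theorem~\ref{thm:main}.

By~\eqref{eq:union} and Lemma~\ref{lem:cover}, $1-\sigma_2(n)/n^n=\kappa(k,\ell)+O(e^{-0.2868n})$. As $1-\xi<0.24$, it remains to estimate $\kappa(k,\ell)$.
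A transformation is a colouring of $K_{k,\ell}$ exactly when the preimage of each state lies within one side. Hence
\[
n^n\kappa(k,\ell)=k!\,\ell!\,[x^ky^\ell](e^x+e^y-1)^n .
\]
Since $2e^\xi-1=2\xi e^\xi$, the function $(e^{\xi x}+e^{\xi y}-1)/(2\xi e^\xi)$ generates a probability distribution on $\mathbb Z^2$.
The coefficient above equals $(2e^\xi)^nP$, where $P$ is the probability that $n$ independent vectors with this distribution sum to $(k,\ell)$.
The distribution has mean $(\frac12,\frac12)$, both variances $\frac\xi2+\frac14$, and covariance $-\frac14$. So its covariance matrix has determinant $\xi(1+\xi)/4$.
Its support contains $(0,0)$, $(1,0)$ and $(0,1)$, and $(k,\ell)=(\frac n2,\frac n2)+O(1)$.
The local central limit theorem for lattice vectors therefore gives $P\sim1/(\pi n\sqrt{\xi(1+\xi)})$.
Together with $k!\,\ell!\sim\pi n\,(n/(2e))^n$, this proves the claim.
\qed
\end{proof}

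\section{Two applications}

\subsection{Roots of binary languages}

The \emph{root} of $L$ is $\rt(L)=\{x\mid x^i\in L\text{ for some }i\ge1\}$.
Krawetz, Lawrence and Shallit~\cite{KLS05} proved that for every admissible pair $(k,\ell)$ there is a binary $n$-state DFA whose language has a root of state complexity $|U_{k,\ell}|-\binom n2$.
They conjectured that the best of these examples is optimal.

\begin{theorem}\label{thm:root}
For $n\ge7$, the largest state complexity of $\rt(L)$, over all binary languages $L$ of state complexity at most $n$, is $\sigma_2(n)-\binom n2$.
\end{theorem}
\begin{proof}
The lower bound follows from the quoted result and Theorem~\ref{thm:main}.
Let $L$ be accepted by a binary DFA on $Q$ with set $F$ of final states, and let $M$ be the monoid generated by its letters. We may assume $F\ne\emptyset$.
Call $t\in\cT_Q$ \emph{accepting} if $0t^i\in F$ for some $i\ge1$. A word is in $\rt(L)$ exactly when its transformation is accepting.
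Write $s\equiv t$ if, for every $r\in\cT_Q$, the products $sr$ and $tr$ are both accepting or both not.
The number of quotients of $\rt(L)$ is at most the number of classes of $\equiv$ that meet $M$.
Since $2^{n-1}\ge\binom n2$, Theorem~\ref{thm:main} lets us assume that $M$ lies in a conjugate $U$ of a witness.

Suppose that $F$ contains a state $f\ne0$. Whether $t$ is accepting does not depend on $ft$. So transformations that agree outside $f$ are equivalent, and there are at most $n^{n-1}\le W-2^n$ classes.

Suppose that $F=\{0\}$. As in~\cite{KLS05}, let $t_{p,q}$ send $0$ to $p$ and all other states to $q$.
It is accepting exactly when $0\in\{p,q\}$, and $t_{p,q}r=t_{pr,qr}$. Thus $t_{p,q}\equiv t_{q,p}$.
All these transformations lie in $U$ by Remark~\ref{rem:minimal}, so at most $|U|-\binom n2$ classes meet $U$.
\qed
\end{proof}

\subsection{Suffix-free languages over four letters}

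By~\cite{BrSz18}, four letters cannot attain the maximum for suffix-free languages. The loss, however, is an exponentially small fraction.

\begin{proposition}
There are suffix-free languages over four letters with $n$ quotients and syntactic complexity at least $(1-e^{-\Omega(n)})(n-1)^{n-2}$.
\end{proposition}
\begin{proof}
We modify the witness of~\cite{BrSz18}. Let $n\ge9$, let $P=\{1,\dots,n-2\}$, and let $(k,\ell)$ be the central pair for $n-2$.
All letters fix $n-1$, and the only final state is $1$.
Letters $a$ and $b$ send $0$ to $n-1$ and generate a copy of $U_{k,\ell}$ on $P$, with $a$ acting as the permutation.
Letter $d$ sends $0$ and one state of the long cycle to $n-1$, and fixes the rest.
Letter $e$ sends $0$ to $1$ and all other states to $n-1$.
An accepted word begins with $e$ and has no other occurrence of $e$, so the language is suffix-free. Only state $0$ accepts $e$, so the DFA is minimal by Remark~\ref{rem:minimal}.

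Choose $t$ uniformly among the $(n-1)^{n-2}$ transformations with $0t=(n-1)t=n-1$ and $0\notin Pt$.
By Lemma~\ref{lem:step}, applied with $n-1$ values, $t$ merges states from the two cycles with probability at least $1-(1-\gamma/2)^k$.
The expected number of missed states in the long cycle is $\Omega(n)$. By the bounded differences inequality, recalled in Section~\ref{sec:nfaupper}, at least two are missed with probability $1-e^{-\Omega(n)}$.

Suppose that both events occur, and let $y$ be a missed state of the long cycle.
Redirect to $y$ all states of $P$ that $t$ sends to $n-1$. The resulting transformation acts on $P$ as an element of $U_{k,\ell}$.
Following it by a suitable word $a^ida^{k\ell-i}$, which sends $y$ to $n-1$ and fixes the rest of $P$, yields $t$.
\qed
\end{proof}

\section{Bounds for nondeterministic automata}

Each letter of an $n$-state NFA induces an $n\times n$ Boolean matrix. The syntactic semigroup of the accepted language is a quotient of the semigroup generated by these matrices.

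\subsection{Lower bound for two letters}

\begin{theorem}\label{thm:nfalower}
There are binary NFAs with $n$ states whose languages have syntactic complexity at least $2^{2n^2/3-O(n)}$.
\end{theorem}
\begin{proof}
Choose $N\in\{n-3,n-4\}$ not divisible by $3$. We use the states $P=\{0,\dots,N-1\}$ and $d_0,d_1,d_2$, with $0$ as the only initial state and the only final state.
Letter $a$ induces the permutation $(0,\dots,N-1)(d_0,d_1,d_2)$.
Letter $b$ induces the transposition $(0,d_0)$ together with one extra transition $d_1\to d_2$. Thus $b^2$ is the identity together with $d_1\to d_2$.

Since $N$ and $3$ are coprime, conjugating $b$ by powers of $a$ gives, for all $p\in P$ and $j\in\mathbb Z_3$, a word $b_{p,j}$ inducing the transposition $(p,d_j)$ together with $d_{j+1}\to d_{j+2}$.
For distinct $p,q\in P$, let
\[
e_{p,q}=b_{p,1}\,b_{q,2}\,b^2\,b_{q,2}\,b_{p,1}.
\]
From $p$ this word leads through $\{d_1\}$, $\{d_1\}$, $\{d_1,d_2\}$ and $\{d_1,q\}$ to $\{p,q\}$. From every other state of $P$ it leads only to that state.

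Let $s=\lfloor2N/3\rfloor$, $K=\{0,\dots,s-1\}$ and $J=P\setminus K$. Form a list $\Lambda$ of ordered pairs as follows.
For $p=0,\dots,s-1$ in turn, append first all pairs $(p,q)$ with $q<p$ or $q\in J$, and then all pairs $(q,p)$ with $q\in J$. The length of the list is
\[
\binom s2+2s(N-s)=\frac23n^2-O(n).
\]
To a sublist $\Lambda'$ assign the product $x$ of the corresponding words $e_{p,q}$, in order.
For distinct $p,q\in P$, the word $x$ leads from $p$ to $q$ exactly when there is a walk from $p$ to $q$ whose steps occur in $\Lambda'$ in that order.

In $\Lambda$, all pairs entering a state of $K$ come after all pairs leaving it, and no pair lies within $J$.
So a walk with more than one step has the form $p\to j\to p'$, with $j\in J$, $p,p'\in K$ and $p\le p'$. Such a pair $(p,p')$ is not in $\Lambda$.
Hence a pair $(p,q)$ of $\Lambda$ belongs to $\Lambda'$ if and only if $x$ leads from $p$ to $q$, that is, if and only if $a^pxa^{N-q}$ is accepted.
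Different sublists thus give syntactically different words.
\qed
\end{proof}

\subsection{Upper bound for large alphabets}\label{sec:nfaupper}

We use three standard facts.
First, for $x\le1/2$, an $m$-element set has at most $2^{H(x)m}$ subsets of size at most $xm$, where $H$ is the binary entropy function.
Second, for decreasing events in independent bits, the probability of the intersection is at least the product of the probabilities (Harris~\cite{Har60}).
Third, if a function of $m$ independent variables changes by at most $c$ when one variable changes, then it falls below its mean by $y$ or more with probability at most $e^{-2y^2/(mc^2)}$ (the bounded differences inequality~\cite{McD89}).

The next lemma is related to the statement that almost all Boolean matrices are prime; see Shitov~\cite{Shi}.
We need an exceptional probability of $e^{-\Omega(n^2)}$. Primality cannot supply this, since a zero row already occurs with probability at least $2^{-n}$.

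\begin{lemma}\label{lem:dense}
Fix $0<\tau<1/10$, and call an $n\times n$ Boolean matrix \emph{dense} if it has more than $5\tau n^2$ ones.
A uniformly random $n\times n$ Boolean matrix $A$ is a product of two dense matrices with probability at most $e^{-\Omega(n^2)}$.
\end{lemma}
\begin{proof}
Put $\eta=\tau^24^{-2/\tau}/10$, and fix $s\ge2$ with $H(2^{1-s})\le\eta$. Implied constants depend only on $\tau$, and $n$ is large.
A set of cells is \emph{full} if $A$ has a one in each of them. A \emph{rectangle} is the product of a set of rows and a set of columns.
We show that each of the following properties fails with probability at most $e^{-\Omega(n^2)}$.

\begin{description}
\item[(a)] One can delete at most $\tau n$ rows so that any $s$ remaining rows have ones in at most $2^{1-s}n$ common columns. The same holds with rows and columns exchanged.

Call a set of $s$ rows bad if it violates this bound. A given set is bad with probability $e^{-\Omega(n)}$, and disjoint sets are independent.
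So there are $\lfloor\tau n/s\rfloor$ disjoint bad sets with probability at most $n^ne^{-\Omega(n^2)}$.
If there are fewer, delete the union of a maximal disjoint family of bad sets.

\item[(b)] Every union of at most $n$ full rectangles with both sides of size at most $2^{1-s}n$ has at most $3\eta n^2$ cells.

There are at most $2^{2\eta n^2}$ unions of $n$ possibly empty rectangles with such sides. One with more than $3\eta n^2$ cells is full with probability less than $2^{-3\eta n^2}$.

\item[(c)] Let $X$ be any set of at least $\tau n$ rows. Let $\cR$ be any family of at most $n$ sets of rows, each of size between $2$ and $s$, with no row in more than $s/\tau$ of them. Let $Y$ and $\cS$ satisfy the same conditions for columns.
Call $(x,y)\in X\times Y$ \emph{exposed} if $A_{xy}=1$, no set $R\times\{y\}$ with $x\in R\in\cR$ is full, and no set $\{x\}\times S$ with $y\in S\in\cS$ is full.
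Then at least $4\eta n^2$ cells are exposed.

There are $2^{O(n\log n)}$ choices of $X,Y,\cR,\cS$, so it suffices to treat one.
Let $\mu(x)=\sum_{x\in R\in\cR}2^{1-|R|}$ and $\nu(y)=\sum_{y\in S\in\cS}2^{1-|S|}$.
Condition on $A_{xy}=1$ and apply Harris's inequality. Since $1-z\ge4^{-z}$ for $0\le z\le1/2$, the cell $(x,y)$ is exposed with probability at least
\[
\frac12\prod_{x\in R\in\cR}(1-2^{1-|R|})\prod_{y\in S\in\cS}(1-2^{1-|S|})\ge\frac12\,4^{-\mu(x)-\nu(y)}.
\]
As $r2^{1-r}\le1$ for integers $r\ge2$, we have $\sum_x\mu(x)\le n$. So $\mu$ has average at most $1/\tau$ on $X$, and likewise $\nu$ on $Y$.
By convexity, the expected number of exposed cells is at least $\frac12\tau^2n^24^{-2/\tau}=5\eta n^2$.
Changing one entry of $A$ changes this number by at most $1+2s^2/\tau$, so the bounded differences inequality gives the required probability.
\end{description}

Suppose that $A$ has these three properties and that $A=BC$ with $B$ and $C$ dense.
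Delete the rows and columns of $A$ given by~(a).
Let $R_j$ be the set of remaining rows $x$ with $B_{xj}=1$, and let $S_j$ be the set of remaining columns $y$ with $C_{jy}=1$.
The $n$ rectangles $R_j\times S_j$ are full and contain all the remaining ones of $A$.

Call $R_j$ or $S_j$ \emph{thin} if it has fewer than $s$ elements.
Since $\sum_j|R_j|>4\tau n^2$, at least $3\tau n$ indices satisfy $|R_j|>\tau n$. Hence $R_j$ is thin for at most $(1-3\tau)n$ indices.
Delete also the rows that lie in a thin $R_j$ for more than $s/\tau$ indices $j$. There are at most $\tau n$ of them.
For thin $R_j$, let $R'_j$ be what is left of it.
Let $\cR$ consist of the sets $R_j'$ with at least two elements, and let $X$ consist of the surviving rows $x$ such that no $R'_j$ equals $\{x\}$.
Then $|X|\ge(1-2\tau)n-(1-3\tau)n=\tau n$. Define $\cS$ and $Y$ in the same way from the sets $S_j$.

An exposed cell $(x,y)$ lies in some $R_j\times S_j$.
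If $R_j$ were thin, then $x\in R'_j\in\cR$ and $R'_j\times\{y\}$ would be full, which is impossible. Similarly, $S_j$ is not thin.
By~(a), both $R_j$ and $S_j$ therefore have size at most $2^{1-s}n$.
So by~(b) at most $3\eta n^2$ cells are exposed, contradicting~(c).
\qed
\end{proof}

\begin{theorem}\label{thm:nfaupper}
For every $\delta\in(0,1)$ there is $\eps>0$ such that, for all large $n$, any set of at most $2^{(1-\delta)n^2}$ Boolean $n\times n$ matrices generates a semigroup with at most $2^{(1-\eps)n^2}$ elements.
The same bound holds for the syntactic complexity of the language of an $n$-state NFA with at most $2^{(1-\delta)n^2}$ letters.
\end{theorem}
\begin{proof}
Choose $0<\tau<1/10$ with $H(5\tau)\le\delta/4$, and call a matrix \emph{sparse} if it is not dense. There are at most $2^{\delta n^2/4}$ sparse matrices, and for large $n$ the identity is one of them.

Let $A=g_1\cdots g_m$ be a product of generators that is not a product of two dense matrices.
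Take the largest $i\le m$ for which $g_1\cdots g_{i-1}$ is sparse, an empty product being the identity.
Then $g_{i+1}\cdots g_m$ is sparse too, because either $i=m$ or $g_1\cdots g_i$ is dense.
Thus $A$ is determined by one generator and two sparse matrices, which leaves at most $2^{(1-\delta/2)n^2}$ possibilities.
By Lemma~\ref{lem:dense}, the semigroup has at most $2^{n^2}e^{-\Omega(n^2)}$ other elements.
\qed
\end{proof}

\section{Conclusions}

For every $n\ge7$, the syntactic complexity of binary languages is attained by one of the monoids $U_{k,\ell}$, as Holzer and K\"onig conjectured. For $n\ge200$ only the central pair attains it; we have not optimized this threshold.
The state complexity of the root of a binary language is smaller by exactly $\binom n2$.

Two letters thus give a DFA all but an exponentially small fraction of the possible transformations.
For NFAs over any fixed alphabet of at least two letters, the maximal syntactic complexity lies, for large $n$, between $2^{2n^2/3-O(n)}$ and $2^{(1-\eps)n^2}$, where $\eps>0$ is an absolute constant. The exact exponent remains open.

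\end{document}
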